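\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{hyperref}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cob}{\mathrm{cob}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\mor}{mor}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\title[A direct proof of the additivity theorem]{A direct proof of the additivity theorem for cobordism categories}
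\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By comparing two resolutions by comma categories, we give a short proof of Steimle's local-to-global principle for non-unital topological categories and semi-Segal spaces. The proof needs neither the construction of degeneracies nor the theory of $\infty$-categories, and it shows that the functors involved need not be weakly unital. We also deduce the Genauer fibration sequence, using an explicit formula for the cocartesian lifts.
\end{abstract}

\maketitle

\section{Introduction}

Cobordism categories usually have no identity morphisms, since a cylinder acts as a unit only up to homotopy. A general tool for comparing the classifying spaces of such categories is Steimle's additivity theorem, or \emph{local-to-global principle} \cite[Theorems 2.3 and 2.11]{St}. It concerns a pull-back
\begin{equation}\label{eq:square}
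\vcenter{\xymatrix{
\cald'\times_\cald\calc \ar[r]\ar[d]^{P'} & \calc\ar[d]^P\\
\cald'\ar[r]^F & \cald
}}
\end{equation}
of weakly unital topological categories or semi-Segal spaces, in which $P$ is both a cartesian and a cocartesian fibration. Under mild fibrancy assumptions, the classifying spaces then form a homotopy pull-back.

In this paper we give a direct proof of this principle (Theorems \ref{thm:cat} and \ref{thm:segal}). We then shorten the geometric part of its main application, which concerns the cobordism category $\cob_d$ of \cite{GMTW} and its analogue $\cob_{d,\partial}$ for manifolds with boundary:

\begin{theorem}[Genauer \cite{Ge}]\label{thm:intro}
The boundary functor induces a homotopy fibration sequence
\[B\cob_d\to B\cob_{d,\partial}\to B\cob_{d-1}.\]
\end{theorem}

As in \cite{St}, we allow higher corners and tangential structures; see section \ref{sec:cob}.

The existing proofs of the principle pass through the unital case. Steimle first proves a version for simplicial sets, using the theory of quasi-categories. He then forgets the topology on \eqref{eq:square}, constructs compatible degeneracies by means of the main theorems of \cite{St-deg}, and shows that forgetting the topology has not changed the classifying spaces. Steinebrunner's generalization \cite{Sb} takes the same route. For $\infty$-categories there is a quick argument by straightening, based on the fact that the fiber transports have adjoints; see \cite[Section 2.5]{CDH} and also \cite{AF}. To apply it to \eqref{eq:square} one again needs a theorem that turns weak units into coherent ones, such as those of \cite{Har,Hau,Ol}.

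We avoid this step by never forming the fibers of $P$. The idea is easiest to see for ordinary categories. Fix a morphism $d\to d'$ of $\cald$. To objects $(c,Pc\to d)$ of $P/d$ and $(c',d'\to Pc')$ of $d'\backslash P$, assign the set of morphisms $c\to c'$ lying over the composite
\[Pc\to d\to d'\to Pc'.\]
Cocartesian lifts represent this functor in one variable, and cartesian lifts in the other. Hence $B(P/d)\simeq B(d'\backslash P)$. The left side does not involve $d'$ and the right side does not involve $d$, and this leads to the hypothesis of Quillen's Theorem B. The argument makes sense without identities, and the same comparison handles the base change along $F$. To carry it out we only need Reedy fibrant replacement and three classical facts on geometric realization, which are stated in section \ref{sec:facts}.

Resolving a functor by comma categories is Quillen's method \cite{Qu}. It was adapted to homotopy pull-backs by Barwick--Kan \cite{BK} and to non-unital topological categories by Ebert--Randal-Williams \cite{ERW}; see also Sun \cite{Su} for semi-Segal spaces. What we add is the object \eqref{eq:T}, which connects the left and the right resolution. The criterion for contractibility in Lemma \ref{lem:cone} is taken from the proof of \cite[Lemma 5.3]{St}. It is also Steimle's idea that a cocartesian lift for the boundary functor is a cylinder with rearranged corners \cite[Lemma 4.4]{St}. We obtain this cylinder as a preimage under a submersion, so that no corners have to be bent.

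We do not return to the version for simplicial sets \cite[Theorem 2.14]{St}, which our proof bypasses. Nor do we repeat the deduction of the B\"okstedt--Madsen delooping from the principle in \cite[Section 5]{St}.

\section{The local-to-global principle}\label{sec:statement}

The definitions in this section are those of \cite{St}. Spaces are compactly generated, fibrations are Serre fibrations, and categories need not have identities. We regard a topological category as a semi-simplicial space by taking its nerve, and write $BX$ or $|X|$ for the realization of a semi-simplicial space $X$. A \emph{level fibration} or \emph{level equivalence} is a semi-simplicial map which is a fibration or a weak equivalence in each degree.

\begin{definition}
Let $P\colon\calc\to\cald$ be a continuous functor of topological categories.
\begin{enumerate}
\item $\calc$ is \emph{locally fibrant} if $(s,t)\colon\mor\calc\to\ob\calc\times\ob\calc$ is a fibration.
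\item A morphism is an \emph{equivalence} if composing with it, on either side, induces weak equivalences of morphism spaces. If every object of $\calc$ receives an equivalence, then $\calc$ is \emph{weakly unital}.
\item A morphism $f\colon c\to c'$ is \emph{$P$-cartesian} if, for all objects $x$, the map
\[(f\circ-,P)\colon\calc(x,c)\to\calc(x,c')\times^h_{\cald(Px,Pc')}\cald(Px,Pc)\]
is a weak equivalence.
\item $P$ is a \emph{cartesian fibration} if, for all objects $c'$, every morphism ending at $Pc'$ lifts to a $P$-cartesian morphism ending at $c'$.
\end{enumerate}
The \emph{cocartesian} notions are obtained by passing to opposites.
\end{definition}

\begin{theorem}[Local-to-global principle]\label{thm:cat}
Let $F\colon\cald'\to\cald$ and $P\colon\calc\to\cald$ be continuous functors of locally fibrant topological categories. Suppose that $\cald$ and $\cald'$ are weakly unital, and that $P$ is a level, cartesian and cocartesian fibration. Then $B$ takes \eqref{eq:square} to a homotopy pull-back.
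\end{theorem}

A \emph{semi-Segal space} is a semi-simplicial space $X$ for which the maps $X_n\to X_1\times^h_{X_0}\dots\times^h_{X_0}X_1$ are weak equivalences. For $\sigma\in X_{n-1}$ let $X_n/\sigma$ be the homotopy fiber of $d_0\colon X_n\to X_{n-1}$ over $\sigma$.

\begin{definition}\label{def:segal}
Let $P\colon\calc\to\cald$ be a map of semi-Segal spaces.
\begin{enumerate}
\item An edge $f\colon c\to c'$ of $\calc$ is \emph{$P$-cartesian} if the map
\[(d_1,P)\colon\calc_2/f\to(\calc_1/c')\times^h_{\cald_1/Pc'}(\cald_2/Pf)\]
is a weak equivalence.
\item $P$ is a \emph{cartesian fibration} if every path component of $\cald_1\times^h_{\cald_0}\calc_0$ contains the image under $(P,d_0)$ of a $P$-cartesian edge. The cocartesian notions are again dual.
\item An edge is \emph{(co-)cartesian} if it is so for the map $\calc\to *$, and an \emph{equivalence} if it is both. $\calc$ is \emph{weakly unital} if every path component of $\calc_0$ contains the target of an equivalence.
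\end{enumerate}
\end{definition}

Being $P$-cartesian is a condition on homotopy fibers over $f$ and its images, so it only depends on the path component of $f$ in $\calc_1$.

\begin{theorem}[Local-to-global principle, semi-Segal version]\label{thm:segal}
Let $F\colon\cald'\to\cald$ and $P\colon\calc\to\cald$ be maps of semi-Segal spaces. Suppose that $\cald$ and $\cald'$ are weakly unital, and that $P$ is a level, cartesian and cocartesian fibration. Then $B$ takes \eqref{eq:square} to a homotopy pull-back.
\end{theorem}

\begin{remark*}
In \cite{St} both theorems carry the further assumptions that $\calc$ is weakly unital and that $F$ and $P$ preserve equivalences. We will not use these.
\end{remark*}

\begin{proof}[Proof of Theorem \ref{thm:cat}, assuming Theorem \ref{thm:segal}]
In a locally fibrant category $s$ and $t$ are fibrations, so fiber products along them are homotopy fiber products. In particular the nerve is a semi-Segal space. For $f\colon c\to c'$, the map $d_1\colon\calc_2/f\to\calc_1/c'$ is equivalent to $f\circ-\colon t^{-1}(c)\to t^{-1}(c')$. This is a map of fibrations over $\ob\calc$, so its homotopy fibers are those of the maps $\calc(x,c)\to\calc(x,c')$. The same holds in $\cald$. Hence the two meanings of ``$P$-cartesian'' agree, and so do those of ``$P$-cocartesian'' and of ``equivalence''. The hypotheses of Theorem \ref{thm:cat} therefore imply those of Theorem \ref{thm:segal}.
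\end{proof}

\section{Proof of the local-to-global principle}\label{sec:proof}

\subsection{Realizations}\label{sec:facts}

Call a map $X\to Y$ of semi-simplicial spaces \emph{equifibered} if every face map induces a weak equivalence $X_n\to Y_n\times^h_{Y_{n-1}}X_{n-1}$. We use the following facts about a map $X\to Y$. All three are proved in \cite[Section 2]{ERW}; the last is Segal's lemma \cite[Proposition 1.6]{Se}.
\begin{itemize}
\item[(R1)] If it is a level equivalence, then $|X|\to|Y|$ is a weak equivalence.
\item[(R2)] Suppose that $X$ and $Y$ are augmented over spaces $A$ and $B$, compatibly with a map $A\to B$. If all the maps $X_n\to A\times^h_BY_n$ are weak equivalences, then so is $|X|\to A\times^h_B|Y|$.
\item[(R3)] If it is equifibered, then $X_0\to Y_0\times^h_{|Y|}|X|$ is a weak equivalence.
\end{itemize}

For a finite linearly ordered set $I$ with $n+1$ elements we write $X(I)=X_n$, and we put $X(\emptyset)=*$. The concatenation of $I$ and $J$ is denoted by $IJ$, and the face of a simplex $\sigma$ spanned by $I$ is denoted by $\sigma|_I$. For $\sigma\in X(J)$, the \emph{slice} $X/\sigma$ is the semi-simplicial space
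\[(X/\sigma)(I)=\{\tau\in X(IJ):\tau|_J=\sigma\}.\]
Dually, $\sigma\backslash X$ is defined using $X(JI)$. Restriction maps the slice at $\sigma$ to the slice at any face of $\sigma$, and to $X$.

\begin{lemma}\label{lem:cone}
Let $z$ be a vertex of a semi-simplicial space $Z$. If $Z/z\to Z$ is a level equivalence, then $|Z/z|$ and $|Z|$ are weakly contractible.
\end{lemma}

\begin{proof}
The map $|Z/z|\to|Z|$ is a weak equivalence by (R1). It is also nullhomotopic, since the inclusions $(Z/z)_n\subset Z_{n+1}$ extend it over the cone.
\end{proof}

\subsection{Slices of semi-Segal spaces}

A map $X\to Y$ is a \emph{Reedy fibration} if
\[\map(B,X)\to\map(A,X)\times_{\map(A,Y)}\map(B,Y)\]
is a fibration for each inclusion $A\subset B$ of finite semi-simplicial sets, and $X$ is \emph{Reedy fibrant} if $X\to *$ is one. Every map is the composite of a level equivalence and a Reedy fibration \cite[Theorem 5.1.3]{Ho}. We apply this to $\cald\to *$ and then to $F$ and $P$. The conditions of Definition \ref{def:segal} only involve homotopy fibers and path components, so they are preserved. As $P$ is a level fibration, the pull-back changes by a level equivalence. By (R1) we may therefore assume for the rest of this section that \emph{$\cald$ is Reedy fibrant and $F$ and $P$ are Reedy fibrations}. They then induce level fibrations on all slices.

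Let $X$ be one of $\calc$, $\cald$, $\cald'$. For $J\neq\emptyset$, the Segal condition implies that
\begin{equation}\label{eq:segal}
X(IJK)\to X(IJ)\times_{X(J)}X(JK)
\end{equation}
is an acyclic fibration. Taking fibers gives the first of the following statements. The other two hold because a fibration which hits all path components is surjective.
\begin{itemize}
\item[(S1)] If $\tau$ is a face of $\sigma$ containing the first vertex, then $X/\sigma\to X/\tau$ is a level equivalence. Indeed, both are level equivalent to the slice at that vertex.
\item[(S2)] Simplices in $X(IJ)$ and $X(JK)$ which agree on $J\neq\emptyset$ can be glued, that is, extended to a simplex in $X(IJK)$. A gluing in $\calc$ can be chosen to lie over any given gluing of the images in $\cald$.
\item[(S3)] An edge of $\cald$ ending at $Pc$ has a $P$-cartesian lift ending at $c$. Each vertex of $\cald$ or $\cald'$ is the target of an equivalence.
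\end{itemize}

\begin{lemma}\label{lem:slices}
\begin{enumerate}
\item If the first edge of a simplex $\sigma$ of $\calc$ is $P$-cartesian, then
\[\xymatrix{
\calc/\sigma\ar[r]\ar[d] & \calc/d_0\sigma\ar[d]\\
\cald/P\sigma\ar[r] & \cald/Pd_0\sigma
}\]
is a homotopy pull-back in each degree. Likewise, if the first edge of a simplex $\sigma$ of $X$ is cartesian, then $X/\sigma\to X/d_0\sigma$ is a level equivalence.
\item Each vertex of $\cald$ or $\cald'$ is the source of a cocartesian edge.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (S1) we may replace $\sigma$ by its first edge. In degree $0$ the claim is then the definition. By \eqref{eq:segal}, each horizontal map in degree $n$ is a homotopy base change of the one in degree $0$, along the last-vertex map. So the claim holds in all degrees. The second statement is the case of the map $X\to *$.

(ii) Given a vertex $b$, choose an equivalence $f\colon a\to b$. As $f$ is cocartesian, $(f\backslash X)_0\to(a\backslash X)_0$ is an acyclic fibration. So there is a $2$-simplex $\sigma$ with $d_2\sigma=d_1\sigma=f$. In the square
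\[\xymatrix{
\sigma\backslash X\ar[r]\ar[d] & d_2\sigma\backslash X\ar[d]\\
d_1\sigma\backslash X\ar[r] & a\backslash X
}\]
the left map is a level equivalence by the dual of (S1), and so are the lower and right maps by the dual of (i). Hence so is the upper map. By the dual of (S1), it is equivalent to the map $d_0\sigma\backslash X\to b\backslash X$ given by the source of $d_0\sigma$. Thus $d_0\sigma$ is cocartesian.
\end{proof}

\subsection{The two-sided resolution}

For finite, possibly empty, linearly ordered sets $I,J,K$ we define
\begin{equation}\label{eq:T}
T_F(I,J,K)=\cald'(IJ)\times_{\cald(IJ)}\cald(IJK)\times_{\cald(IK)}\calc(IK).
\end{equation}
A point $(\alpha,\beta,\gamma)$ consists of a simplex $\beta$ of $\cald$ divided into three blocks, a lift $\alpha$ of the first two blocks to $\cald'$, and a lift $\gamma$ of the outer two blocks to $\calc$. Note that
\[T_F(I,\emptyset,\emptyset)=(\cald'\times_\cald\calc)(I),\qquad T_F(\emptyset,J,\emptyset)=\cald'(J).\]
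Letting one variable range over non-empty sets gives an augmented semi-simplicial space. We mark that variable by a bullet.

\begin{lemma}\label{lem:key}
For non-empty $I,J,K$, the following augmentations are weak equivalences:
\begin{enumerate}
\item $|T_F(\bullet,J,K)|\to T_F(\emptyset,J,K)$,
\item $|T_F(I,J,\bullet)|\to T_F(I,J,\emptyset)$,
\item $|T_F(I,\bullet,\emptyset)|\to T_F(I,\emptyset,\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before realization, the augmentations are fibrations: by the Reedy conditions, a homotopy can be lifted first for $\beta$, and then for $\alpha$ and $\gamma$. By (R2) with $A$ a point, it suffices to show that the fiber $Z$ over any point $(\alpha,\beta,\gamma)$ has weakly contractible realization.

(i) Here $\alpha\in\cald'(J)$, $\beta\in\cald(JK)$ and $\gamma\in\calc(K)$, and
\[Z=Y\times_{\cald/P\gamma}(\calc/\gamma),\qquad\text{where}\quad Y=(\cald'/\alpha)\times_{\cald/F\alpha}(\cald/\beta).\]
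Let $v$ be a one-element set. We construct a vertex $z=(\tilde\alpha,\tilde\beta,\tilde\gamma)\in T_F(v,J,K)$ of $Z$, using (S2) and (S3). Choose a cartesian edge of $\cald'$ ending at the first vertex of $\alpha$, and glue it to $\alpha$ to get $\tilde\alpha$. Glue $F\tilde\alpha$ to $\beta$ to get $\tilde\beta$. Finally, lift the first edge of $\tilde\beta|_{vK}$ to a $P$-cartesian edge ending at the first vertex of $\gamma$, and glue it to $\gamma$ over $\tilde\beta|_{vK}$ to get $\tilde\gamma$. Then
\[Z/z=\tilde Y\times_{\cald/P\tilde\gamma}(\calc/\tilde\gamma),\qquad\text{where}\quad\tilde Y=(\cald'/\tilde\alpha)\times_{\cald/F\tilde\alpha}(\cald/\tilde\beta).\]
The projections $Y\to\cald'/\alpha$ and $\tilde Y\to\cald'/\tilde\alpha$ are level equivalences, being pull-backs of maps as in (S1) along level fibrations. By Lemma \ref{lem:slices}(i) for $\tilde\alpha$, it follows that $\tilde Y\to Y$ is a level equivalence. The map $Z/z\to Z$ is a map of level fibrations covering $\tilde Y\to Y$, and it is a weak equivalence on fibers by Lemma \ref{lem:slices}(i) for $\tilde\gamma$. So it is a level equivalence, and Lemma \ref{lem:cone} applies.

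(ii) The fiber consists of extensions of $\beta$ and $\gamma$ only, so we may assume $F=\id_\cald$. Now
\[T_{\id}(I,J,K)=\cald(IJK)\times_{\cald(IK)}\calc(IK),\]
and passing to opposites exchanges the roles of $I$ and $K$. The proof of (i) applies to the opposites, because $P$ is a cocartesian fibration and because of Lemma \ref{lem:slices}(ii).

(iii) The fiber is $Z=\alpha\backslash\cald'$. Using Lemma \ref{lem:slices}(ii), glue a cocartesian edge to the end of $\alpha$. The result is a vertex $z$ of $Z$, and $z\backslash Z\to Z$ is a level equivalence by the dual of Lemma \ref{lem:slices}(i). Apply the dual of Lemma \ref{lem:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:segal}]
Define three semi-simplicial spaces over $\cald'$ by
\[L^F(J)=|T_F(\bullet,J,\emptyset)|,\quad M^F(J)=|T_F(\bullet,J,\bullet)|,\quad R^F(J)=|T_F(\emptyset,J,\bullet)|.\]
For $F=\id_\cald$ we omit the superscript. Applying $F$ to $\alpha$ gives a commutative diagram over $\cald'\to\cald$,
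\[\xymatrix{
L^F\ar[d] & M^F\ar[l]_\simeq\ar[r]^\simeq\ar[d] & R^F\ar[d]\\
L & M\ar[l]_\simeq\ar[r]^\simeq & R,
}\]
whose horizontal maps are level equivalences by Lemma \ref{lem:key}(i), (ii) and (R1).

We claim that $R\to\cald$ is equifibered. Let $j$ and $j'$ be the first and last elements of $J$. By \eqref{eq:segal}, the maps
\begin{align*}
T_{\id}(I,J,\emptyset)&\to\cald(J)\times^h_{\cald(j)}T_{\id}(I,j,\emptyset),\\
T_{\id}(\emptyset,J,K)&\to\cald(J)\times^h_{\cald(j')}T_{\id}(\emptyset,j',K)
\end{align*}
are weak equivalences. By (R2), $L_n\simeq\cald_n\times^h_{\cald_0}L_0$ via the first vertex, and $R_n\simeq\cald_n\times^h_{\cald_0}R_0$ via the last vertex. Since $L$ and $R$ are level equivalent over $\cald$, both statements hold for $R$. Every face map retains the first or the last vertex, so the claim follows by cancellation of homotopy pull-backs.

Next, $T_F(\emptyset,J,K)$ is the pull-back of the fibration $T_{\id}(\emptyset,J,K)\to\cald(J)$ along $F$. By (R2) we get $R^F_n\simeq\cald'_n\times^h_{\cald_n}R_n$. So $R^F\to\cald'$ is equifibered as well. By (R3), the homotopy fibers of $|R^F|\to B\cald'$ over a vertex $d'$ and of $|R|\to B\cald$ over $Fd'$ both agree with that of $R_0\to\cald_0$ over $Fd'$. Replacing $R$ by $L$, we conclude that
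\[\xymatrix{
|L^F|\ar[r]\ar[d] & |L|\ar[d]\\
B\cald'\ar[r] & B\cald
}\]
is a homotopy pull-back.

Finally, Lemma \ref{lem:key}(iii) and (R1) give compatible weak equivalences $|L^F|\to B(\cald'\times_\cald\calc)$ and $|L|\to B\calc$. Their composites with $BP'$ and $BP$ are homotopic to the vertical maps of the last square, by
\[[(\alpha,\beta,\gamma);x,y]\mapsto[\alpha;((1-r)x,ry)],\qquad x\in\Delta^I,\ y\in\Delta^J,\ r\in[0,1].\]
The square commutes at every time $r$, so it remains a homotopy pull-back at $r=0$. This proves the theorem.
\end{proof}

\section{Cobordism categories of \texorpdfstring{$\cor k$}{<k>}-manifolds}\label{sec:cob}

We use the model of \cite[Section 4]{St}. Put $\IR_+=[0,\infty)$ and $E=\IR_+^k\times\IR^\infty$. The objects of $\cob_{d,\cor k}$ are the compact neat $(d-1)$-dimensional submanifolds of $E$. A morphism consists of a length $a>0$ and a compact neat $d$-dimensional submanifold of $[0,a]\times E$; we freely translate the interval. Morphisms are composed by concatenation. Families over $\Delta^n$ form simplicial sets of objects and of morphisms, and realizing these gives a topological category. Neatness and families are recalled in Appendix \ref{sec:app}. For $k=0$ and $k=1$ we obtain $\cob_d$ and $\cob_{d,\partial}$.

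The objects of $\cob_{d,\cor{k+1}}$ lie in $\IR_+\times E$, and we call the first coordinate $y$. Intersecting with $\{y=0\}$ defines a functor $\partial$ and a pull-back square
\begin{equation}\label{eq:genauer}
\vcenter{\xymatrix{
\cob_{d,\cor k}\ar[r]\ar[d] & \cob_{d,\cor{k+1}}\ar[d]^\partial\\
\cob^\emptyset\ar[r] & \cob_{d-1,\cor k}.
}}
\end{equation}
Here $\cob^\emptyset$ is the subcategory of empty manifolds, and the upper map identifies $\IR^\infty$ with $(0,\infty)\times\IR^\infty$. A morphism of $\cob^\emptyset$ is just a length. So its nerve is contractible in each degree, and $B\cob^\emptyset$ is contractible. The case $k=0$ of the next result is therefore Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:genauer}
The functor $B$ takes \eqref{eq:genauer} to a homotopy pull-back.
\end{theorem}

We check the hypotheses of Theorem \ref{thm:segal}. Rescale all lengths to $1$ and apply Lemma \ref{lem:extension}. It shows that the following are Kan fibrations: the maps $(s,t)$, the map $\partial$ on objects, and the map sending a morphism $U$ to the compatible triple $(sU,\partial U,tU)$. Their realizations are fibrations \cite{Qu68}. So the categories are locally fibrant and $\partial$ is a fibration on morphism spaces. It is also a level fibration, since one can lift first the objects and then the morphisms of a string. A cylinder is an equivalence, because shrinking its length to $0$ deforms composition with it to the identity. Only one hypothesis remains.

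\begin{lemma}\label{lem:lifts}
$\partial$ is a cartesian and cocartesian fibration in the sense of Definition \ref{def:segal}.
\end{lemma}

\begin{proof}
The two statements are mirror images of each other, so we only treat the second. If $U\subset\Omega\times E$ and $p\in\Omega$, we write $U(p)\subset E$ for the slice of $U$ at $p$.

Let $W\subset[-a,0]\times E$ be a cobordism from $M$ to $N$, and let $X\subset\IR_+\times E$ be an object with $\partial X=M$. Choose a small $\delta>0$ such that $W$ is $3\delta$-neat. We may move $(W,X)$ within its path component. So we may insert a collar into $X$ and assume that $X(y)=M$ for $y\le a+3\delta$. Define an object $Y$ with $\partial Y=N$ by
\[Y(y)=W(-y)\quad\text{for }y\le a,\qquad Y(y)=X(y)\quad\text{for }y\ge a.\]

\emph{The lift.} Choose a smooth $\lambda\colon\IR\to\IR$ with $|\lambda'|\le1$ and $\lambda(x)=|x|$ for $|x|\ge\delta$, and put
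\[\rho(t,y)=\tfrac12\bigl(y-t+\lambda(t+y)\bigr).\]
This is a submersion. It satisfies $0\le\rho-\max(-t,y)\le\delta$, and it equals $\max(-t,y)$ where $|t+y|\ge\delta$. Define a submanifold $G\subset[-a,\infty)\times\IR_+\times E$ by
\[G(t,y)=Y(\rho(t,y)).\]
It has the following properties.
\begin{enumerate}
\item $G(t,y)=X(y)$ for $t\le-a+\delta$. Indeed $\rho=y$ if $y\ge a+\delta$; otherwise $|\rho-a|\le2\delta$ and both sides are $M$.
\item $G(t,y)=W(t)$ for $y\le\delta$ and $t\le0$. Indeed $\rho=-t$ if $t\le-2\delta$; otherwise $\rho\le3\delta$ and both sides are $N$.
\item $G(t,y)=Y(y)$ for $t\ge-\delta$. Indeed $\rho=y$ if $y\ge2\delta$; otherwise $\rho\le3\delta$ and both sides are $N$.
\end{enumerate}
So $C=G\cap\{t\le0\}$ is compact and neat, and it is a morphism $X\to Y$ with $\partial C=W$.

\emph{The lift is cocartesian.} Fix an object $Z$ and a cobordism $V\subset[0,b]\times E$ from $N$ to $\partial Z$. Let $\calf$ be the Kan complex of morphisms $X\to Z$ over $V\circ W$. Its elements lie over the half-strip $S=[-a,b]\times\IR_+$. Composition with $C$ identifies the Kan complex of morphisms $Y\to Z$ over $V$ with the subcomplex $\calf_0\subset\calf$ of those families which agree with $G$ over $\{t\le\eps\}$ for some $\eps>0$. We must show that $\calf_0\to\calf$ is a weak equivalence.

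Let $U$ be a family $(\Delta^n,\partial\Delta^n)\to(\calf,\calf_0)$. Choose $\eps\le\min(\delta,b/2)$ such that $U$ and $V$ are $\eps$-neat and $U|_{\partial\Delta^n}$ agrees with $G$ over $\{t\le\eps\}$. By (i)--(iii), the whole family agrees with $G$ over
\[O=\{t\le-a+\eps\}\cup\{t\le\eps,\ y\le\eps\}\subset S.\]
Let $\chi\colon S\to[0,1]$ be smooth, equal to $0$ within distance $\eps/2$ of $\partial S$ and to $1$ at distance at least $\eps$. Let $\varphi_r$, $r\ge0$, be the flow on $S$ of the vector field
\[-\tfrac12\,\chi\cdot\bigl(1+\lambda'(t+y),\ 1-\lambda'(t+y)\bigr).\]
It preserves $\rho$ and increases neither $t$ nor $y$. On $\{t\le\eps\}\setminus O$ we have $\chi=1$. There $t+y$ decreases at unit speed, and so does $t$ as long as $t+y\ge\delta$. Hence $\varphi_{2a+\delta}$ maps $\{t\le\eps\}$ into $O$.

Put $U_r(p)=U(\varphi_r(p))$. This is a homotopy in $\calf$, as $\varphi_r$ is the identity near $\partial S$. Since $G(\varphi_r(p))=G(p)$, it stays in $\calf_0$ over $\partial\Delta^n$, and all of $U_{2a+\delta}$ lies in $\calf_0$. This proves the lemma, and with it Theorem \ref{thm:genauer}.
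\end{proof}

\subsection*{Tangential structures}

For $A\subset\{1,\dots,k\}$ let $W_A$ be the face of $W$ on which the coordinates of $\IR^k_+$ outside $A$ vanish. A \emph{collared $\cor k$-bundle} $\theta$ consists of vector bundles $\theta_A$ and bundle maps $\IR^{B\setminus A}\oplus\theta_A\to\theta_B$ for $A\subset B$, compatible with composition. (Bundle maps are fiberwise isomorphisms.) The bundles $TW_A$ form an example. A \emph{$\theta$-structure} on $W$ is a system of bundle maps $TW_A\to\theta_A$ commuting with the structure maps. On an object $M$ one uses $\IR\oplus TM_A$ instead. Manifolds with $\theta$-structure form a category $\cob_\theta$. A collared $\cor{k+1}$-bundle $\theta$ yields two collared $\cor k$-bundles, $i^*\theta$ and $\partial\theta$, given by the subsets which do and do not contain the index of $y$.

\begin{theorem}
Theorem \ref{thm:genauer} remains true with tangential structures. In particular, each collared $\cor{k+1}$-bundle $\theta$ gives a homotopy fibration sequence
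\[B\cob_{i^*\theta}\to B\cob_\theta\to B\cob_{\partial\theta}.\]
\end{theorem}

\begin{proof}
A bundle map $TW_A\to\theta_A$ is a section of a fiber bundle over $W_A$, and a $\theta$-structure is built by extending such sections over one face after another. By homotopy extension, restricting structures and forgetting them are fibrations, and Lemma \ref{lem:extension} holds with structures. Cylinders with product structures are equivalences as before.

Now suppose that $X$ and $W$ in the proof of Lemma \ref{lem:lifts} carry compatible structures. The flow deforms $C$ into its part over $O$, preserving that part, and the collars retract that part onto $X\cup W$. Neither deformation changes the $E$-coordinate. So $X_A\cup W_A\subset C_A$ is a homotopy equivalence for each $A\subset\{1,\dots,k\}$. By induction over $A$, the space of $\theta$-structures on $C$ extending the given ones is weakly contractible. Choose one, and give $Y$ the induced structure.

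Given structures on $V$ and $Z$, the structured version of $\calf_0\to\calf$ fibers over the unstructured one. Over $U\in\calf_0$ it includes the structures on $U$ prescribed on $C\cup V\cup Z$ into those prescribed on $X\cup W\cup V\cup Z$. This is the inclusion of a fiber of the fibration which restricts structures to $C$, and we have just seen that the base is weakly contractible. So $C$ is still cocartesian. The cartesian case is symmetric, and Theorem \ref{thm:segal} applies.
\end{proof}

\appendix

\section{Isotopy extension on \texorpdfstring{$\cor k$}{<k>}-manifolds}\label{sec:app}

Let $Q$ be the product of $\IR^\infty$ with finitely many compact intervals and half-lines. A submanifold with corners $W\subset Q$ with $\partial W=W\cap\partial Q$ is \emph{$\eps$-neat} if, in the closed $\eps$-collar of each face of $Q$, it is the product of its intersection with that face and the normal intervals. It is \emph{neat} if this holds for some $\eps>0$. An embedding $W\to Q$ is neat if its image is neat and it respects faces and collar coordinates. A \emph{family} over a compact polyhedron is a collection of compact submanifolds which locally are the images of a $C^\infty$-continuous family of neat embeddings. We require a uniform $\eps$, and that only finitely many coordinates of $\IR^\infty$ are used.

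The following is a standard form of isotopy extension; compare \cite{Ce} and \cite[Appendix A]{St}. In $\IR^\infty$ it has a short proof by Whitney's device of adding coordinates.

\begin{lemma}\label{lem:extension}
Let $\Lambda\subset\Delta^n$ be a horn and $A\subset\partial Q$ a union of faces. Suppose we are given a family in $Q$ over $\Lambda$ and families in the faces of $A$ over $\Delta^n$, all agreeing on overlaps. Then they extend to a family in $Q$ over $\Delta^n$.
\end{lemma}

\begin{proof}
Treating the missing faces in order of increasing dimension, we may assume $A=\partial Q$. Nearest-point projection trivializes families locally, compatibly with faces and collars. Since $\Lambda$ is contractible and $\Delta^n\cong\Lambda\times[0,1]$, the given families are the images of compatible neat embeddings $e_b\colon W\to Q$ for $b\in\Lambda$ and $f_b\colon\partial W\to\partial Q$ for $b\in\Delta^n$. Let $\eps$ be a common collar width, and extend $f_b$ as a product to the $\eps$-collar of $\partial W$.

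Choose a retraction $r\colon\Delta^n\to\Lambda$, a smooth embedding $j\colon W\to\IR^m$, and smooth functions $\kappa,\mu\colon W\to[0,1]$. We ask that $\kappa$ be supported in the open $\eps$-collar and equal to $1$ near the closed $\eps/2$-collar, and that $\mu$ vanish near $\partial W$ and be positive outside the $\eps/2$-collar. Put
\[g_b=\kappa f_b+(1-\kappa)e_{r(b)}+\dist(b,\Lambda)\,(\mu,\mu j),\]
where the last term lies in $m+1$ unused coordinates of $\IR^\infty$. Then $g_b=e_b$ for $b\in\Lambda$, and $g_b=f_b$ near $\partial W$. By convexity, $g_b$ maps the interior of $W$ to the interior of $Q$. For $b\notin\Lambda$, the value $g_b(w)$ determines $\mu(w)$. It determines $j(w)$ where $\mu>0$, and $f_b(w)$ near $\{\mu=0\}$. So $g_b$ is an injective immersion, and the images of the $g_b$ form the required family.
\end{proof}

\end{document}
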